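# Nonadiabatic Holonomic Quantum Computation via Shortest Robust Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A holonomic gate can be produced by many evolution paths, which differ in duration and in sensitivity to control errors. Earlier path optimizations searched small families of paths numerically. Here we solve the problem for the Rabi error over all controls of a $\Lambda$ system. For every rotation angle $\gamma$ and every order $n$ of error cancellation, we give an exact formula for the least pulse area, together with purely geometric gates that approach it when $n\ge1$. The least area is $8\kappa n+O(1)$, where $\kappa=0.6627\ldots$ is the Laplace limit. Each order therefore costs $1.688\pi$, compared with $2\pi$ for composite phase gates. We also give closed-form sequences that cancel the Rabi and detuning errors together to any order. Their area is $4\pi(n+1)$ for an arbitrary rotation and $3\pi(n+1)$ for the NOT and Hadamard gates, which is optimal up to a constant factor. All results are analytic.

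## I. INTRODUCTION

A quantum gate must be fast enough to outrun decoherence, and it must tolerate miscalibrated controls. These demands compete, because error cancellation takes time. It is therefore important to know the least time that a given degree of robustness requires.

Holonomic gates [1] are generated by closed loops of a subspace. In nonadiabatic holonomic quantum computation (NHQC) [2], the loops are traversed quickly, usually in a $\Lambda$-type three-level system. The gate does not determine the loop, so the loop can be optimized.

Ji, Liang, Shen, and Xue [3] used this freedom in their path-optimized NHQC (PONHQC) scheme. They compared a one-parameter family of paths numerically and selected one that outperforms conventional NHQC. Its infidelity is still quadratic in both the Rabi and the detuning error. Other schemes occupy isolated points of the trade-off. Brachistochrone gates [4] minimize the time without cancelling errors. Super-robust gates [5] cancel the first-order Rabi error with pulse area $4\pi$. Their accelerated version [6] needs at most $3\pi$, but the error it cancels is a rescaling of the whole Hamiltonian, detuning included. Lu *et al.* [7] cancel the leading Rabi error and the dominant part of the detuning error with two shaped loops.

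For two-level systems, composite phase gates reach order $n$ with area $2\pi(n+1)$ [8], and linear growth is optimal for trains of $\pi$ or $2\pi$ pulses [9]. Cao *et al.* [10] found shorter pulses numerically for $n\le3$, without a proof of global optimality. To our knowledge, the least area at general order has not been determined in either setting.

In this work we determine it. Firstly, we reduce the optimization over all paths to a polynomial extremal problem, whose solution gives both the least area and the pulses. Secondly, we evaluate the cost of high-order robustness up to an additive constant. Thirdly, we cancel the detuning error as well, to every order. Finally, we apply the results to the superconducting circuit of Ref. [3].

## II. GENERAL METHOD OF ROBUST PATH DESIGN

### A. Robust holonomic quantum computation

Let $P$ project on the qubit states $|0\rangle,|1\rangle$, and let $|a\rangle$ be the auxiliary level. With the Rabi error $\epsilon$ and the detuning error $\delta$ of Ref. [3], the Hamiltonian is

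$$
\mathcal H(t)=[\Delta(t)+\delta]\,|a\rangle\langle a|+\frac{\lambda}{2}\big[\,|v(t)\rangle\langle a|+{\rm H.c.}\big],\qquad \lambda=1+\epsilon. \tag{1}
$$

The detuning $\Delta(t)$ and the drive vector $|v(t)\rangle=\sum_{j=0,1}\Omega_j(t)e^{-i\phi_j(t)}|j\rangle$ are arbitrary integrable functions. In particular, the bright state may rotate during the gate. The pulse area is $\mathcal A=\int\|v\|\,dt$, twice the quantity $\mathcal S$ of Ref. [3]. If $\|v\|\le\Omega_{\rm m}$, the gate time is at least $\mathcal A/\Omega_{\rm m}$, with equality at full power.

The target is

$$
R=e^{i\gamma}|b\rangle\langle b|+|d\rangle\langle d|,\qquad 0<\gamma\le\pi,
$$

where $|b\rangle,|d\rangle$ is any orthonormal qubit basis. Up to an overall phase, this covers every nontrivial single-qubit gate. We say that a control with propagator $U$ has *order $n$* if, at $\delta=0$,

$$
\|(U-R)P\|=O(\epsilon^{n+1}). \tag{2}
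$$

The infidelity $1-|\langle\psi|R^\dagger U|\psi\rangle|^2$ of any qubit input, leakage included, is at most the square of this norm. If the dark state $|d\rangle$ is fixed, as in Refs. [3–6], then $U|d\rangle=|d\rangle$, and Eq. (2) is equivalent to an infidelity $O(\epsilon^{2n+2})$ for all inputs.

For a resonant drive with fixed dark state,

$$
\partial_\epsilon\langle b|U|b\rangle\big|_{\epsilon=0}=i\gamma_d\,e^{i\gamma}, \tag{3}
$$

where $\gamma_d$ is the dynamical phase. Any such gate of order $n\ge1$ thus has $\gamma_d=0$ and is purely geometric.

We denote by $\mathcal A_n(\gamma)$ the infimum of $\mathcal A$ over all controls of order $n$, and we abbreviate

$$
m=n+1,\qquad g=\sin(\gamma/2).
$$

### B. Shortest paths in the $\Lambda$-type three-level structure

We need the constrained Chebyshev polynomials [11]. For $N\ge m$, minimize the maximum modulus on $[0,1]$ over monic polynomials of degree $N$ divisible by $x^m$. By the alternation theorem, the minimizer can be rescaled to a polynomial $T=T_{m,N}$ such that $|T|\le1$ on $[0,1]$ and $T(x_j)=(-1)^j$ at points

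$$
0<x_0<z_1<x_1<\dots<z_{N-m}<x_{N-m}\le1 .
$$

Here the $z_j$ are the remaining zeros of $T$. Consequently,

$$
|T(-u)|={\rm const}\times u^m\prod_j(u+z_j) \tag{4}
$$

increases with $u>0$, and $|T(-1)|\ge|T(x_0)|=1$. Hence there is a unique $u\in(0,1]$ with $|T(-u)|=g$. Define

$$
\theta=2\arctan\sqrt u,\qquad \mathcal A_{m,N}=4N\theta .
$$

**Result 1.** *For every $n\ge0$ and $0<\gamma\le\pi$,*

$$
\mathcal A_n(\gamma)=\inf_{N\ge m}\mathcal A_{m,N}=\lim_{N\to\infty}\mathcal A_{m,N}. \tag{5}
$$

*Each value $\mathcal A_{m,N}$ is attained by $4N$ resonant pulses of area $\theta$ with a fixed dark state. At $\delta=0$ their error is exactly*

$$
\|(U-R)P\|=2|T(x_\lambda)|,\qquad x_\lambda=\sin^2\frac{\lambda\theta}{2}-u\cos^2\frac{\lambda\theta}{2}. \tag{6}
$$

The proof has three steps. We call an even entire function $\Phi(y)$ *$(m,s)$-admissible* if it has exponential type at most $2s$, obeys $0\le\Phi\le1$ on the real axis, and is $O(y^{4m})$ at the origin. Such a function satisfies $|\Phi(y)|\le e^{2s|{\rm Im}\,y|}$ [12].

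*Step 1. A control of order $n$ and area $\mathcal A$ gives an $(m,\mathcal A/4)$-admissible function with $\Phi(i)=g^2$.*

Remove $\Delta(t)$ by passing to the interaction picture, which leaves the qubit states unchanged. The $k$th Dyson term then has norm at most $(|\lambda|\mathcal A/2)^k/k!$. Only even $k$ contribute to $f(\lambda)=\langle b|U|b\rangle$, because each coupling enters or leaves $|a\rangle$. Thus $f$ is even and entire, its type is at most $\mathcal A/2$, and $f(0)=1$. Put

$$
\Psi(\lambda)=\tfrac14\big[2-e^{-i\gamma}f(\lambda)-e^{i\gamma}f(\lambda^*)^*\big].
$$

For real $\lambda$ this equals $\|(U-e^{i\gamma})|b\rangle\|^2/4$, which lies in $[0,1]$. Moreover $\Psi(0)=g^2$, and by Eq. (2), $\Psi$ has a zero of order at least $2m$ at $\lambda=1$.

Since $\Psi$ is an entire function of $\lambda^2$, the function $\Phi(y)=\Psi(\sqrt{1+y^2})$ is even and entire. It has all the stated properties.

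*Step 2. If an $(m,s)$-admissible function has $\Phi(i)\ge g^2$, then $\limsup_N\mathcal A_{m,N}\le4s$.*

Set $h=s/[2(N-m)]$ and periodize $\Phi$, following Levitan's method [12]:

$$
\Phi_h(y)=\sum_{k\in\mathbb Z}\Phi\Big(y+\frac{k\pi}{h}\Big)\Big(\frac{\sin hy}{hy+k\pi}\Big)^{4m}.
$$

The series converges locally uniformly in the complex plane. Its $k=0$ term is integrable on the real axis and has type at most $2s+4mh=4Nh$. By the Paley–Wiener theorem and Poisson summation, $\Phi_h$ is a cosine polynomial of degree at most $2N$ in $2hy$. Therefore $\Phi_h(y)=Q(\sin^2hy)$ for a real polynomial $Q$ of degree at most $2N$.

The identity $\sum_k\sin^2x/(x+k\pi)^2=1$ gives $0\le Q\le1$ on $[0,1]$. Every term of the series is $O(y^{4m})$, so $x^{2m}$ divides $Q$. At $y=i$ the terms with $k\ne0$ sum to $O(h^{4m})$, and hence

$$
Q(-\sinh^2h)\to\Phi(i)\qquad(N\to\infty).
$$

Now interpolate $Q(x)/x^{2m}$ at the $2(N-m)+1$ nodes $x_0,z_1,x_1,\dots$. At a negative argument, the Lagrange basis polynomials belonging to the $x_j$ are positive, and those belonging to the $z_j$ are negative. We have $Q\le1=T^2$ at the former nodes and $Q\ge0=T^2$ at the latter. It follows that

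$$
g^2-o(1)\le Q(-\sinh^2h)\le T(-\sinh^2h)^2 .
$$

By Eq. (4), multiplying a negative argument by $C\ge1$ multiplies $|T|$ by at least $C$. Thus $u\le[1+o(1)]\sinh^2h$, and

$$
\mathcal A_{m,N}\le8N\sqrt u\le[1+o(1)]\,8Nh\to4s .
$$

*Step 3. The area $\mathcal A_{m,N}$ is attained.*

Take $\Delta=0$ and $|v\rangle=\Omega(t)e^{-i\phi}|b\rangle$. In the basis $|b\rangle,|a\rangle$, a pulse of area $\theta$ and constant phase $\phi$ has the propagator

$$
E_\phi=\exp[-i(\lambda\theta/2)(\sigma_x\cos\phi+\sigma_y\sin\phi)].
$$

We use the following theorem of quantum signal processing (Ref. [13]; Theorems 3 and 5 of Ref. [14]). If $G$ is a real even polynomial of degree at most $2N$ with $|G|\le1$ on $[-1,1]$, then there are phases $\alpha,\phi_1,\dots,\phi_{2N}$, independent of $\lambda$, such that

$$
V=e^{i\alpha\sigma_z}W,\qquad W=E_{\phi_{2N}}\cdots E_{\phi_1},\qquad \tfrac12{\rm Tr}\,V=G\big(\cos\tfrac{\lambda\theta}{2}\big).
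$$

The phases follow from one polynomial factorization and a finite recursion.

Choose $G=(-1)^mT(x_\lambda)$. This is allowed because $x_\lambda\in[-u,1]$ and $|T|\le1$ on that interval. At $\lambda=0$ we obtain $\cos\alpha=g$. Conjugation by $\sigma_x$ reverses all phases, so we may take $\alpha=(\pi-\gamma)/2$.

Apply $W$, and then apply the same pulses with all phases advanced by $\pi-\gamma$. The second half is $W'=e^{-i\alpha\sigma_z}We^{i\alpha\sigma_z}$. The Cayley–Hamilton identity $V^2=2GV-1$ gives

$$
W'W=-e^{i\gamma\sigma_z}V^2=e^{i\gamma\sigma_z}(1-2GV).
$$

Since $V$ is unitary and $|d\rangle$ is decoupled, Eq. (6) follows. Finally, $x_\lambda$ vanishes at $\lambda=1$, so the gate has order $n$.

Steps 1 and 2 give $\limsup_N\mathcal A_{m,N}\le\mathcal A_n$, and Step 3 gives $\mathcal A_n\le\mathcal A_{m,N}$ for every $N$. This proves Result 1. ∎

In particular, neither a detuning nor a rotating bright state can lower the area. For $n=0$, $T$ is a shifted Chebyshev polynomial, and Eq. (5) reduces to the brachistochrone value $2\sqrt{\gamma(2\pi-\gamma)}$ [4].

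The error stays controlled as the path is shortened. For $|x|\le u$ we have $|x-z_j|\le u+z_j$, and therefore $|T(x)|\le g|x/u|^m$. Also,

$$
\frac{x_\lambda}{u}=\frac{\sin^2(\lambda\theta/2)}{\sin^2(\theta/2)}-1 .
$$

Since $\theta\le\pi/2$, concavity of the sine gives $|x_\lambda/u|\le|\lambda^2-1|$ for $0\le\lambda\le\sqrt2$. In this range every input obeys, uniformly in $N$,

$$
\text{infidelity}\le4\sin^2(\gamma/2)\,(2\epsilon+\epsilon^2)^{2n+2}. \tag{7}
$$

### C. The cost of high-order robustness

Define

$$
H(z)=\frac{z\,e^{\sqrt{1+z^2}}}{1+\sqrt{1+z^2}} .
$$

The positive root of $H(\kappa)=1$ is the Laplace limit $\kappa=0.66274\ldots$. Put $c=4\kappa/\sqrt{1+\kappa^2}=2.2097\ldots$.

**Result 2.** *For every $n$ and $\gamma$,*

$$
\mathcal A_n(\gamma)\ge8\kappa(n+1)+c\ln\sin(\gamma/2). \tag{8}
$$

*For fixed $\gamma$ and all sufficiently large $n$, the two sides differ by less than $4.34$.*

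Firstly, we prove the lower bound. Let $\Phi$ be $(m,s)$-admissible, and set $z=sy/2m$. Cut the $z$ plane along the real rays $|z|\ge1$. On this domain consider Kapteyn's function [15],

$$
k(z)=\frac{ze^w}{1+w},\qquad w=\sqrt{1-z^2},\quad {\rm Re}\,w>0 .
$$

Its only zero is a simple one at $z=0$, and $|k|=1$ on the cuts. We also have ${\rm Re}\,w\ge|{\rm Im}\,z|$, while $|\Phi|\le e^{4m|{\rm Im}\,z|}$. Hence $\Phi/k^{4m}$ is holomorphic and bounded, with modulus at most one on the cuts. The Phragmén–Lindelöf principle gives $|\Phi|\le|k|^{4m}$ throughout the domain.

Taking $y=i$ and using Step 1, we obtain

$$
g\le H(\mathcal A/8m)^{2m}.
$$

The function $\ln H$ is concave, because its derivative $\sqrt{1+z^2}/z$ decreases. Bounding it by its tangent at $\kappa$ gives Eq. (8).

Secondly, we construct an admissible function that nearly saturates this bound. We need the Bessel inequality

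$$
J_\nu'(x)^2\le\frac{2}{\nu+1}\qquad(x\text{ real},\ \nu=2,3,\dots). \tag{9}
$$

To prove it, take $x>0$ and let $B=J_\nu'^2+(1-\nu^2/x^2)J_\nu^2$. Bessel's equation and the recurrence $x(J_{l-1}^2-J_{l+1}^2)=2l(J_l^2)'$ give

$$
x^2B=2\int_0^x tJ_\nu(t)^2dt=4\sum_{l=\nu+1,\nu+3,\dots}lJ_l(x)^2\le\frac{x^2}{\nu+1}.
$$

The last step uses Parseval's identity $\sum_{l\ge1}l^2J_l^2=x^2/4$. This settles $x\ge\nu$, where $J_\nu'^2\le B$.

On $(0,\nu]$, $J_\nu$ and $J_\nu'$ are positive and $xJ_\nu'$ increases. Consider a point $x$ at which $J_\nu'$ is largest on this interval. If $x^2\ge\nu^2-2$, then

$$
J_\nu'(x)^2\le\frac{\nu^2J_\nu'(\nu)^2}{\nu^2-2}\le\frac{2}{\nu+1}.
$$

Otherwise $J_\nu''(x)=0$, so that $xJ_\nu'=(\nu^2-x^2)J_\nu$ and

$$
B=J_\nu'^2\Big[1-\frac1{\nu^2-x^2}\Big]\ge\frac{J_\nu'^2}{2}.
$$

Equation (9) holds in both cases.

Now set $\nu=2m+1$. By Eq. (9), the function

$$
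\Phi(y)=\tfrac12(\nu+1)J_\nu'(sy)^2
$$

is $(m,s)$-admissible, and $\Phi(i)=\tfrac12(\nu+1)I_\nu'(s)^2$. Debye's expansion [15] states that, uniformly for $z$ near $\kappa$,

$$
I_\nu'(\nu z)=\frac{(1+z^2)^{1/4}}{z\sqrt{2\pi\nu}}\,H(z)^\nu\,[1+O(1/\nu)] .
$$

For $s=\nu\kappa+s_0$ with $s_0$ fixed, it gives

$$
\sqrt{\Phi(i)}\to C_0e^{4s_0/c},\qquad C_0=\frac{(1+\kappa^2)^{1/4}}{2\sqrt\pi\,\kappa}=0.4662\ldots
$$

If $4s_0>c\ln(g/C_0)$, Step 2 applies for large $m$ and yields $\mathcal A_n\le8\kappa m+4\kappa+4s_0$. The excess over the right side of Eq. (8) therefore has limit superior at most $4\kappa+c\ln(1/C_0)<4.34$. ∎

### D. Inclusion of the detuning error

No path with a fixed dark state can cancel $\delta$, as is also noted in Ref. [7]. Indeed, $|d\rangle$ is unaffected, whereas

$$
\partial_\delta\langle b|U|b\rangle=-ie^{i\gamma}\int|\langle a|U(t)|b\rangle|^2dt\neq0
$$

at zero error. Both qubit states must therefore be driven.

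Let $X_b$ be the propagator of one imperfect $\pi$ pulse, of any shape, on $|b\rangle\leftrightarrow|a\rangle$. Let $X_d$ be the same pulse on $|d\rangle\leftrightarrow|a\rangle$. The driven $2\times2$ block has determinant $D$ and diagonal entries $p$ (qubit state) and $r$ (auxiliary state), with $|p|=|r|$. For a rectangular pulse of Rabi frequency $\Omega$, comparison with the ideal pulse gives

$$
|p|\le\frac\pi2\sqrt{\epsilon^2+\delta^2/\Omega^2}.
$$

**Result 3.** *Let $m=n+1\ge1$. For all errors and all qubit inputs:*

*(a) $4m$ such pulses implement any rotation $R$ with infidelity at most $8|p|^{2m}$.*

*(b) $3m$ such pulses implement any $\pi$ rotation with infidelity at most $4|p|^{2m}$.*

Thus all terms in $\epsilon$ and $\delta$ up to total order $n$ are cancelled, including the mixed ones.

Both parts rest on one identity. Let $Z(\phi)=P+e^{i\phi}|a\rangle\langle a|$. For a unitary $Y$, the phase-shifted operation is $Y_\phi=Z(\phi)YZ(-\phi)$. Choose

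$$
\phi_k=-(k-1)(\beta+\pi k/K). \tag{10}
$$

Then $\phi_k-\phi_{k+1}=\beta+2\pi k/K$, so that for every integer $j\ge1$,

$$
Y_{\phi_{jK}}\cdots Y_{\phi_1}=Z(\phi_{jK+1})V^j,\qquad V=\prod_{k=1}^{K}Z(\beta+2\pi k/K)\,Y,
$$

with later factors on the left. The trace of $V$ is a polynomial of degree at most $K$ in $e^{i\beta}$. The shift $\beta\to\beta+2\pi/K$ permutes the factors cyclically and leaves the trace unchanged. Only the powers $0$ and $K$ can therefore occur:

$$
{\rm Tr}\,V={\rm Tr}\,(PYP)^K+(-1)^{K+1}e^{iK\beta}\langle a|Y|a\rangle^K. \tag{11}
$$

This symmetry argument is the one behind the Chambers relation [16].

For (a), work in the block of $|b\rangle,|a\rangle$, with $Y=X_b$, $K=m$, $j=2$, and $\beta=\gamma/m-\pi$. Equation (11) gives $|{\rm Tr}\,V|\le2|p|^m$, and $-\det V=e^{i\gamma}D^m$. By the Cayley–Hamilton identity,

$$
\|V^2-e^{i\gamma}D^m\|\le2|p|^m .
$$

These $2m$ pulses multiply $|b\rangle$ by $e^{i\gamma}D^m$, up to this error, and leave $|d\rangle$ unchanged. Repeat them on $|d\rangle$ with $\gamma$ replaced by zero. Both states now carry the same unknown phase $D^m$, and

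$$
\|(U-D^mR)P\|\le2\sqrt2\,|p|^m .
$$

At zero error the path consists of meridians of the Bloch sphere, so the gate is holonomic.

For (b), we use all three levels, with $j=3$ and $\beta=0$. A unitary $3\times3$ matrix satisfies

$$
V^3-\det V=({\rm Tr}\,V)V^2-\det V\,({\rm Tr}\,V)^*\,V .
$$

If $|{\rm Tr}\,V|=|p|^m$, then $V^3$ is within $2|p|^m$ of a pure phase. We arrange this by making the first term of Eq. (11) vanish.

For odd $m$, let $S$ exchange $|b\rangle$ and $|d\rangle$, and take $Y=SX_b$ and $K=m$. The matrix $PYP$ is off-diagonal, so its odd powers are traceless, and $\langle a|Y|a\rangle=r$. Move all factors $S$ to the left. What remains is a physical train of $3m$ pulses with the phases (10), alternating between $|b\rangle$ and $|d\rangle$. Up to a phase and the stated error, it implements $S^{3m}=S$.

For even $m$, take $K=m/2$ and $Y=LX_dX_b$, where $L$ multiplies $|d\rangle$ by $e^{i\pi/K}$ and fixes $|b\rangle$ and $|a\rangle$. Now $PYP$ is triangular with diagonal entries $p$ and $pe^{i\pi/K}$. Its $K$th power is traceless, and $\langle a|Y|a\rangle=r^2$. Moving all factors $L$ to the left adds $(k-1)\pi/K$ to the phase of the $k$th pulse on $|d\rangle$. The resulting $6K=3m$ pulses implement $L^{-3K}$, which is $|b\rangle\langle b|-|d\rangle\langle d|$ on the qubit.

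In either case, a suitable basis $|b\rangle,|d\rangle$ gives any $\pi$ rotation. ∎

Part (a) combines known ingredients. Its phases are those of universally robust decoupling [17], whose error scaling was proved in Ref. [18]. Related two-level phase gates appear in Ref. [19], and the second loop follows Refs. [7,20]. Part (b) is, to our knowledge, new. Some of its pulses act inside the moving computational subspace, so we do not claim that it is purely holonomic.

These gates have an error-dependent overall phase, which Eq. (2) excludes. Even when such a phase is allowed, an infidelity $O(\epsilon^{2m})$ for all inputs requires

$$
\mathcal A\ge\tfrac12\mathcal A_n(\gamma). \tag{12}
$$

To see this, let $|\pm\rangle=(|b\rangle\pm|d\rangle)/\sqrt2$ and $f(\lambda)=\langle-|R^\dagger U|+\rangle$. As in Step 1, $f$ is even, entire, and of type at most $\mathcal A/2$. It satisfies $|f(0)|=g$ and $f=O(\epsilon^m)$. With $\lambda^2=1+y^2$, the function $f(\lambda)f(\lambda^*)^*$ is $(m,\mathcal A/2)$-admissible and equals $g^2$ at $y=i$. Step 2 then gives Eq. (12). By Eq. (8), the areas in Result 3 are optimal up to a constant factor as $n$ grows.

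### E. The gate performance

The PONHQC path with latitude $\chi$ has area $2\chi+2\gamma\cot(\chi/2)$ and dynamical phase $\gamma_d=\gamma(1+\cos\chi)$ [3]. By Eq. (3), it has order zero at the recommended value $\chi=\pi/4$.

For order $n=1$, the first three polynomials are

$$
\begin{aligned}
T_{2,2}&=x^2,\\
T_{2,3}&=3\xi^2-2\xi^3, &&\xi=1.67765\ldots\times x,\\
T_{2,4}&=\frac{\xi^2[3\xi^2-4(1+\rho)\xi+6\rho]}{2\rho-1}, &&\xi=2.82021\ldots\times x .
\end{aligned}
$$

Here $\rho>1$ solves $\rho+1/\rho=1+\sqrt3$, and the scales are fixed by $T_{2,3}(1)=-1$ and $T_{2,4}(1)=1$. Table I lists the resulting areas.

**Table I.** Pulse areas in units of $\pi$. Our entries are evaluations of the closed forms above.

| Scheme | Infidelity | $\gamma=\pi/4$ | $\gamma=\pi/2$ | $\gamma=\pi$ |
|---|---|---|---|---|
| PONHQC, $\chi=\pi/4$ [3] | $\epsilon^2$ | 1.71 | 2.91 | 5.33 |
| Super-robust or composite [5,8] | $\epsilon^4$ | 4 | 4 | 4 |
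| Result 1, $N=2$ | $\epsilon^4$ | 3.39 | 3.78 | 4 |
| Result 1, $N=3$ | $\epsilon^4$ | 3.16 | 3.57 | 3.82 |
| Result 1, $N=4$ | $\epsilon^4$ | 3.10 | 3.52 | 3.77 |
| Two-level numerical search [10] | $\epsilon^4$ | 3.04 | 3.46 | – |
| Lower bound (8), rounded down | $\epsilon^4$ | 2.69 | 3.13 | 3.37 |

For the NOT and Hadamard gates ($\gamma=\pi$), the $N=4$ path is about 29% shorter than the PONHQC path and also removes the quadratic Rabi infidelity. The finite-$N$ areas decrease toward the numerical values of Ref. [10], which provides an independent check of Eq. (5). Their $Z$ and $S$ gates correspond to $\gamma=\pi/2$ and $\pi/4$.

The least area lies strictly below the composite value $2\pi(n+1)$ for every $n\ge1$ and every angle. For $\gamma<\pi$, the choice $N=m$ already gives $8m\arctan g^{1/2m}<2\pi m$. For $\gamma=\pi$, note that the parameters $m$ and $s$ add when admissible functions are multiplied. Steps 1 and 2 then give

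$$
\mathcal A_n(\pi)\le3.82\pi+2\pi(n-1).
$$

At large $n$ the saving tends to $1-4\kappa/\pi=15.6\%$, and Eq. (8) shows that no control can save more.

The $N=2$ gate has elementary phases. Here $u=\sqrt g$ and $\alpha=(\pi-\gamma)/2$. Apply four pulses of area $\theta=2\arctan g^{1/4}$ with phases

$$
0,\quad \frac\alpha2,\quad \psi,\quad \psi+\frac\alpha2,\qquad\text{where}\quad \cos(\psi-\alpha)=\frac{u-\cos(\alpha/2)}{1+\cos(\alpha/2)} .
$$

Then repeat them with all phases advanced by $\pi-\gamma$. Direct multiplication gives $\tfrac12{\rm Tr}\,V=x_\lambda^2$, as Step 3 requires.

## III. PHYSICAL IMPLEMENTATION

### A. Single-logical-qubit holonomic gates

In the circuit of Ref. [3], a logical qubit is one excitation shared by two transmons, and $|a\rangle$ is a photon in the cavity between them. Parametric modulation gives Eq. (1) within the rotating-wave approximation. The modulation depths set $\Omega_0$ and $\Omega_1$, and the modulation phases set $\phi_0$ and $\phi_1$.

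A common coupling error is then $\epsilon$. A common frequency drift of the two transmons equals a shift of $|a\rangle$, up to an overall phase, and is therefore $\delta$.

The gates of Result 1 need only steps in the common modulation phase. Each segment may have any envelope, since at $\delta=0$ only its area matters. The gates of Result 3 also need switching between the two drive settings that address $|b\rangle$ and $|d\rangle$.

### B. Two-logical-qubit holonomic gates

The control-phase gate of Ref. [3] drives the transition $|11\rangle\leftrightarrow|02\rangle$ of two neighboring transmons. In the resonant effective model, one logical basis state plays the role of $|b\rangle$, and the other three are dark. The dark states provide a phase reference, so Eq. (2) is exactly the relevant robustness condition. Equation (5) is therefore also the least area for a control-phase gate of order $n$ on this transition, and Step 3 supplies the pulses.

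## IV. DISCUSSION AND CONCLUSION

We have solved the path optimization problem for the Rabi error at every order and rotation angle, over all controls of the form (1). The least area is given exactly by Eq. (5) and grows by $8\kappa$ per order. Finite pulse trains approach it while keeping the uniform error bound (7). With area linear in the order, the detuning error can be cancelled at the same time.

The results have three limits. Firstly, the exact optimum concerns the Rabi error under the criterion (2). When both errors are cancelled and the overall phase is free, we show only that the asymptotic cost per order lies between $4\kappa\approx0.84\pi$ and $4\pi$, or $3\pi$ for $\pi$ rotations. Secondly, the single-qubit errors are static and common to the two transitions, as in the benchmarks of Ref. [3]. Thirdly, decoherence and counter-rotating terms are not included, so the best order for a given device depends on its coherence time. Equations (5) and (8) give the least time that each order requires.
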